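\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[skip=8pt plus2pt]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}
\setlist[itemize]{itemsep=\smallskipamount,parsep=0pt}
\renewcommand{\paragraph}[1]{\vspace{0.09in}\noindent{\bf\boldmath #1.}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Swap}{\mathsf{Swap}}
\newcommand{\Tab}{\mathsf{Table}}
\newcommand{\Run}{\mathsf{Run}}

\title{Computing faster with a full memory, more simply:\\ Median filters and dirty runs}
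\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison Orozco, Sheffield, and Williams recently proved that catalytic space breaks the classical time-space tradeoffs. With $O(\log n)$ clean bits, it allows sorting and the discrete Fourier transform in time $n^{1+o(1)}$, and matrix multiplication in time $n^{\omega+o(1)}$. We give a simpler proof.

For sorting, we replace the AKS network by two nested loops of sliding-window medians. This also lowers the overhead to $2^{O(\log^{2/3} n)}$. For the Fourier transform and matrix multiplication, we replace their recursive simulation of arithmetic circuits by running the circuit directly on dirty registers, on two or four inputs, and taking a signed sum of the results. We also shorten their $\tO(w2^d)$-time evaluation of symmetric circuits with $w$ wires and depth $d$ to a recursion with one array per gate, in which every step is its own inverse.
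\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Catalytic computing} A catalytic algorithm has a few bits of ordinary, \emph{clean} memory and a long \emph{dirty} tape. The tape arrives holding arbitrary data, which must be there again at the end. Buhrman, Cleve, Kouck\'y, Loff, and Speelman~\cite{BCKLS} introduced the model and showed that it can evaluate logarithmic-depth threshold circuits with logarithmic clean space.

\paragraph{Dirty space and running time} An ordinary algorithm with logarithmic space needs nearly quadratic time to sort~\cite{BC82,Bea}. Morrison Orozco, Sheffield, and Williams~\cite{MSW} showed that a dirty tape brings this down to nearly linear time. They obtained similar speedups for the discrete Fourier transform (DFT) and for matrix multiplication. Theirs is the only previous proof that we know of. Its sorting algorithm rests on the sorting network of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} and on the uniformity of that network. Its two algebraic algorithms rest on a six-phase recursive simulation of arithmetic circuits. We show that neither ingredient is needed.

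\subsection{Our Results}

\paragraph{Fast catalytic algorithms} As in~\cite{MSW}, an algorithm \emph{computes} a string if it XORs that string into a designated block of the dirty tape and restores the rest. We reprove their main result (Corollary~1.3 and Theorems~1.4 and~1.5 there).

\begin{theorem}\label{thm:main}
Catalytic algorithms can compute:
\begin{enumerate}
\item the sorted order of $n$ integers of $b$ bits, in time $\tO(nb)\cdot 2^{O(\log^{2/3}n)}$ and clean space $O(\log(n+b))$;\footnote{This is $bn^{1+o(1)}$ up to the factor $\polylog(b)$, which the proof in~\cite{MSW} also incurs through circuit evaluation. The factor is absorbed when $b\le 2^{n^{o(1)}}$.}
\item the DFT of length $n$, a power of two, over any reasonable ring (see Section~\ref{sec:dft}), in time $n\cdot\polylog(n)$ and clean space $O(\log n)$;
\item the product of two $n\times n$ matrices with entries in $\{0,\dots,m-1\}$, over $\Z$ or modulo $m$, in time $n^{\omega+o(1)}\polylog(m)$ and clean space $O(\log n+\log m)$.
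\end{enumerate}
In each case the dirty space obeys the same bound as the time.
\end{theorem}

Along the way we reprove their circuit evaluation theorem (Theorem~1.1 there). A \emph{scan} is a pass that presents each input bit once, together with its index.

\begin{theorem}\label{thm:circuit}
The output of a circuit of symmetric gates with $w$ wires and depth $d$ can be computed catalytically in time $\tO(w2^d)$, clean space $O(\log w+d)$, and dirty space $\tO(wd)$. The circuit's input is accessed only through $2^{d+1}$ scans.
\end{theorem}

\paragraph{Relationship to lower bounds} Theorem~\ref{thm:main} yields the unconditional separation of~\cite{MSW} between catalytic and ordinary algorithms with the same kind of output tape; see Section~\ref{sec:lower}.

The only upper bounds we import are textbook ones: the FFT circuit, logarithmic-depth circuits for integer arithmetic, and the description of $\omega$ by bilinear algorithms. No result about catalytic computation is assumed. We do not revisit the further results of~\cite{MSW}, namely the downstream applications, the theorem for general multiplicative depth, and the lower bound for one-pass catalytic algorithms.

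\subsection{Related Work}

Our proof of Theorem~\ref{thm:circuit} uses the helper-array idea of~\cite{MSW}, who credit a similar idea to Cook~\cite{Coo}. What we add is a leaner arrangement, with no separate output registers and no backward execution. The plan of sorting through a symmetric circuit of depth $o(\log n)$ is also from~\cite{MSW}.

Our sorting circuit is a base-$s$ form of Batcher's odd-even mergesort~\cite{Bat}, analyzed by the counting argument familiar from Leighton's columnsort~\cite{Lei}. Networks of depth $O(\log_s^2 n)$ built from $s$-input sorters are known~\cite{PP,DKP}. A circuit need not consist of sorters, so we can use one median filter as the whole cleanup step of a merge. Suomela~\cite{Suo} studies the relation between median filtering and sorting in blocks.

Cook and Pyne~\cite{CP} count paths by pushing dirty values through a graph twice and subtracting. This is the linear case of our Theorem~\ref{thm:run}. The bilinear case applies a four-term cancellation, in the style of Ben-Or and Cleve~\cite{BOC}, to an entire circuit rather than to a single product. Alternating sums also appear in catalytic streaming~\cite{BCCPV}. Dumas and Grenet~\cite{DG} evaluate bilinear algorithms in place when the inputs may be temporarily overwritten.

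\subsection{Proof Intuition}

\paragraph{Symmetric circuits} Suppose we can switch between seeing a garbage number $p$ and seeing $c-p$, and we want $f(c)$. While $p$ is visible, we hide a register in cell $p$ of an array. While $c-p$ is visible, we no longer know where the register is, but we can write $f(i+(c-p))$ into every cell $i$. The hidden register receives $f(c)$. We then switch back and retrieve it.

\paragraph{Sorting} Take $s$ sorted lists laid end to end, and sort each residue class of positions modulo $s$. On zero-one inputs, the result is sorted outside an interval of length $s^2$. A sliding median of radius $s^2$ repairs such an interval wherever it lies. Mergesort therefore needs only $O(\log_s^2 n)$ rounds of small medians.

\paragraph{Arithmetic circuits} Run a bilinear circuit as if its registers had started at zero. The result is the right answer plus an error, but no term of the error involves both arguments. Inclusion-exclusion over the two arguments removes it.

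\section{Preliminaries}

\paragraph{Notation and model} Logarithms are base two, and $\tO(t)$ means $t\cdot\polylog(t)$. Machines have random access to the read-only input, the clean space, and the dirty tape. An \emph{involution} is a program that restores the tape when run twice.

\paragraph{Circuits} A \emph{symmetric gate} $g$ outputs $f_g(c)$, where $c$ is the number of its incoming wires that carry $1$. Examples are AND, OR, NOT, XOR, thresholds, and constants. A circuit with $w$ wires has its nodes numbered in a range of size $\tO(w)$. We can look up a gate's fan-in, its $j$th predecessor, or $f_g(j)$ in time $\polylog(w)$ and space $O(\log w)$. This holds for circuits supplied as adjacency lists, and by index arithmetic for the circuits we construct.

We write $\NC^1$ for logspace-uniform fan-in-two circuits of polynomial size and logarithmic depth. Integer addition, subtraction, comparison, and multiplication are in $\NC^1$~\cite[Chapter~3]{Weg}.

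\paragraph{Rings} As in~\cite{MSW}, the elements of a finite commutative ring $\K$ are encoded by the first $|\K|$ strings of length $\kappa=\lceil\log|\K|\rceil$. We call these strings \emph{valid}. An \emph{update} is an instruction $R\gets R\pm uv$, where $R$ is a register over $\K$, and each of $u,v$ is another register, an input, a scalar of the circuit at hand, or $1$.

\section{Evaluating Symmetric Circuits by Involutions}

\subsection{The Evaluation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
First make the circuit layered by taking copies $0,\dots,d$ of its nodes. Layer $0$ holds the input bits, and zeros at the other nodes. In layer $\ell+1$, each gate reads its predecessors in layer $\ell$, and each input node repeats its previous copy. Every layer has $O(w)$ wires, and layer $d$ holds the correct values. Write $v_g$ for the value of a node $g$ of this layered circuit.

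Give $g$ a dirty array $H_g$ indexed by $\Z/m_g\Z$, where $m_g$ is the least power of two exceeding its fan-in.\footnote{Store the cells $H_g[0]$ by node number. The other cells of a layer are used only during a sweep over that layer, so they can be stored consecutively and located with a running offset.} Cells hold residues modulo a power of two $M\in(w,2w]$, so that $m_g$ divides $M$. Extend $f_g$ by zeros to $\Z/m_g\Z$. The \emph{pointer} of $g$ is the current value of
\[
p_g=\sum_{\text{wires }h\to g}H_h[0] \pmod{m_g}.
\]

We construct an involution $A_\ell$ that touches only layers $0,\dots,\ell$, and that replaces $H_g[0]$ by $v_g-H_g[0]$ for every $g$ in layer $\ell$. The program $A_0$ does this directly, with one scan. Given $A_\ell$, define two operations, each applied to all $g$ in layer $\ell+1$:
\begin{align*}
\Swap:&\quad\text{exchange }H_g[0]\text{ and }H_g[p_g];\\
\Tab:&\quad H_g[i]\gets f_g(i+p_g)-H_g[i]\quad\text{for every }i.
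\end{align*}
Neither changes these pointers, so both are involutions. Hence so is the palindrome
\[
A_{\ell+1}\;=\;\Swap,\ A_\ell,\ \Tab,\ A_\ell,\ \Swap.
\]
Fix $g$ in layer $\ell+1$, with $c$ ones on its incoming wires. Suppose that initially $H_g[0]=\tau$ and $p_g=p$. The first $\Swap$ moves $\tau$ to cell $p$. Then $A_\ell$ changes the pointer to $c-p$, so $\Tab$ leaves $f_g(c)-\tau=v_g-\tau$ in cell $p$. The second $A_\ell$ restores the pointer to $p$, and the last $\Swap$ moves $v_g-\tau$ to cell $0$, as required.

The program $A_d$ flips the low bit of $H_g[0]$ in layer $d$ exactly when $v_g=1$. So we XOR the low bits of the output gates into the output block, run $A_d$, XOR them in again, and run $A_d$ once more to restore the arrays. Each $\Swap$ or $\Tab$ takes time $\tO(w)$, giving $\tO(w2^d)$ in total, and $A_0$ is called $2^{d+1}$ times. The clean space holds $O(1)$ bits per level of recursion and $O(\log w)$ bits of shared scratch.
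\end{proof}

\subsection{Application: Sorting}

Fix an integer $s\ge2$. To \emph{filter} a list $y$ of $b$-bit numbers, extend it by copies of $0$ on the left and of $2^b-1$ on the right. Then simultaneously replace each original entry $y_p$ by the median of $y_{p-s^2},\dots,y_{p+s^2}$.

\begin{lemma}\label{lem:merge}
Let $y$ be a concatenation of $s$ sorted lists, with total length divisible by $s$. Sort the entries within each residue class of positions modulo $s$, and then filter. The result is $y$ in sorted order.
\end{lemma}

\begin{proof}
For $0\le\theta<2^b-1$, the map that sends a number to $1$ if it exceeds $\theta$, and to $0$ otherwise, commutes with sorting and with medians. These maps determine the number, so it suffices to treat zero-one lists, extended by zeros on the left and ones on the right.

The zeros of $y$ form at most $s$ intervals, and an interval meets any two residue classes in numbers of positions differing by at most one. So for some $z\geq 0$, every class has between $z$ and $z+s$ zeros. Once the classes are sorted, everything to the left of $I=\{zs+1,\dots,zs+s^2\}$ is $0$, and everything to its right is $1$.

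If $p$ is to the left of $I$, then the $s^2+1$ positions $p-s^2,\dots,p$ hold zeros, and the median is correctly $0$. The right side is symmetric. If $p\in I$, its window contains $I$, so sorting $I$ would not change the median. Sorting $I$ sorts the whole list, and the median of a sorted window is its central entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $s=2^{\lceil\log^{2/3}n\rceil}$ and $k=\lceil\log_s n\rceil$. Pad the list to length $s^k\le sn$ with copies of $2^b-1$, and index positions by base-$s$ digits $0,\dots,k-1$, least significant first. A \emph{$(j,i)$-line} is a list of positions obtained by fixing all digits except $i,\dots,j-1$. It is an arithmetic progression, and a single position if $i=j$. The algorithm is:
\begin{center}
for $j=1,\dots,k$:\quad for $i=j-1,\dots,0$:\quad filter every $(j,i)$-line.
\end{center}
We claim that after round $(j,i)$, each $(j,i)$-line holds, in sorted order, the entries it held at the start of stage $j$. Argue by induction on the rounds. Fixing digit $j-1$ cuts the line into $s$ consecutive pieces. Each lies in a $(j-1,0)$-line, and so was sorted at the start of the stage. Fixing digit $i$ instead cuts the line into its $s$ residue classes. These are $(j,i+1)$-lines, which the previous round has sorted (or single positions, if $i=j-1$). Lemma~\ref{lem:merge} now gives the claim. In particular, round $(k,0)$ leaves the whole list sorted.

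It remains to compute medians in constant depth. We have $u<u'$ exactly when, at some bit position, $u$ has $0$, $u'$ has $1$, and all higher bits agree. Use one gate per dyadic interval of bit positions to test agreement there. Each prefix is a union of $O(\log 2b)$ such intervals, so a comparison takes constant depth and $O(b\log 2b)$ wires. Now compare all pairs in a window. Two threshold gates and an AND mark an entry if at most $s^2$ entries are smaller and at most $s^2$ are larger. The marked entries are exactly those equal to the median, so we output their bitwise OR.

The whole circuit has depth $O(k^2)$ and $O(k^2\cdot sn\cdot s^4b\log 2b)$ wires. Both $k^2$ and $\log s$ are $O(\log^{2/3}n)$, so Theorem~\ref{thm:circuit} gives the stated bounds.
\end{proof}

\section{Evaluating Linear and Bilinear Circuits}

\subsection{Dirty Runs}

In a \emph{linear circuit} over $\K$, each gate takes a linear combination of earlier nodes. A \emph{bilinear circuit} has a linear circuit on inputs $x$, a second one on inputs $y$, gates that each multiply a node of the first by a node of the second, and a final linear circuit on these products. Gates are numbered in topological order.

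\begin{theorem}\label{thm:run}
Let $C$ be a linear or bilinear circuit with $w$ wires. There is a program of $O(w)$ updates on $O(w)$ registers that, whatever their initial contents, adds the output of $C$ to designated target registers and restores all the others.
\end{theorem}

\begin{proof}
Give each node $g$ a register $R_g$, separate from the targets. The program $\Run$ adds each input to its register. It then visits the gates in order and adds to $R_g$ the result of applying $g$ to the current registers of its predecessors. Doing the same updates in reverse order with opposite signs undoes it. Fix the initial contents $\tau$, and let $Q$ be the vector in the output gates' registers after $\Run$, as a function of the input. By running, adding or subtracting these registers to the targets, and undoing, we can add $\pm Q$ to the targets.

Write $v_g$ for the true value of $g$. In a linear circuit, induction shows that $R_g$ ends at $v_g(x)+c_g$, where $c_g$ depends only on $\tau$. Hence
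\[
C(x)=Q(x)-Q(0).
\]
In a bilinear circuit, the register of a product gate $g=h\cdot h'$ ends at
\[
\tau_g+\bigl(v_h(x)+c_h\bigr)\bigl(v_{h'}(y)+c_{h'}\bigr)=v_g(x,y)+e_g(x)+e'_g(y)
\]
for some functions $e_g,e_g'$ determined by $\tau$. The later linear gates preserve this form. Since $C(x,0)=C(0,y)=0$,
\[
C(x,y)=Q(x,y)-Q(x,0)-Q(0,y)+Q(0,0).
\]
So two or four runs suffice.
\end{proof}

Negating the signs of the runs gives the inverse program. Two points of format remain: the tape holds bits rather than ring elements, and we want the answer XORed rather than added. Lemmas~\ref{lem:registers} and~\ref{lem:xor} handle these.

\subsection{Application: Fourier Transforms}\label{sec:dft}

Let $n$ be a power of two, and let $\zeta\in\K$ be a principal $n$th root of unity. The DFT of $x\in\K^n$ is the vector $(\sum_i\zeta^{ij}x_i)_{0\le j<n}$. Suppose that a validity test, or an update whose scalars are powers of $\zeta$, takes time $T\ge\kappa$ and clean space $S$.

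\begin{corollary}\label{cor:dft}
The DFT can be added to $n$ registers over $\K$ in time $\tO(nT)$, clean space $O(\log n+\log T+S)$, and dirty space $\tO(n\kappa)$. If subtraction in $\K$ is in $\NC^1$, the DFT can be computed with XOR output at a further factor $\poly(\kappa)$ in time and dirty space.
\end{corollary}

\begin{proof}
The FFT~\cite{CT} is a linear circuit with $O(n\log n)$ wires whose scalars are powers of $\zeta$. Apply Theorem~\ref{thm:run} and Lemma~\ref{lem:registers}, and for the second statement Lemma~\ref{lem:xor}.
\end{proof}

Call $\K$ \emph{reasonable} if $T=\polylog(n)$, $S=O(\log n)$, and subtraction is in $\NC^1$. For example, $\Z/m\Z$ with $m\le\poly(n)$ and a given root $\zeta$ is reasonable. Corollary~\ref{cor:dft} then proves Theorem~\ref{thm:main}(ii).\footnote{We have spelled out two requirements that are implicit in~\cite[Corollary~4.6]{MSW}. Their circuit also uses the powers of $\zeta$ as constants, and their conversion to XOR output is carried out for $\Z/m\Z$, using $\NC^1$ subtraction.}

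\subsection{Application: Matrix Multiplication}

Regard $k\times k$ matrices as vectors of length $k^2$, and write $\odot$ for the entrywise product. A \emph{$(k,r)$-scheme}, where $k\ge2$ and $k^2\le r\le k^3$, consists of integer matrices $U,V\in\Z^{r\times k^2}$ and $W\in\Z^{k^2\times r}$ and an integer $D\ge1$ such that
\[
D\cdot XY=W(UX\odot VY)
\]
identically in $k\times k$ matrices $X,Y$. Let $\omega$ be the exponent of matrix multiplication over $\mathbb C$. It equals the exponent over $\mathbb Q$ and is characterized by tensor rank, so for every $\varepsilon>0$ there is a scheme with $r\le k^{\omega+\varepsilon}$~\cite[Chapter~15]{BCS}. The search for a scheme and the choice of modulus below follow~\cite{MSW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Among the schoolbook $(2,8)$-scheme and all schemes that can be written out in $\log\log n$ bits, find one minimizing $r^t$, where $t=\lceil\log_k n\rceil$. This takes time $\polylog(n)$ and space $O(\log n)$. Every fixed scheme is a candidate for large $n$, so $r^t\le n^{\omega+o(1)}$. Also $r,D=O(\log n)$.

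Work modulo $q=Dnm^2+1$. Here $D$ has inverse $-nm^2$, and each entry of the integer product is less than $q$. Pad the input matrices to dimension $k^t$, and view them as arrays with $t$ indices, each taking $k^2$ values. Then
\[
XY=(D^{-1}W)^{\otimes t}\bigl(U^{\otimes t}X\odot V^{\otimes t}Y\bigr).
\]
Apply each Kronecker power one index at a time. This gives a bilinear circuit with $O(t)$ layers, each with $O(r^t)$ gates of fan-in at most $r$. It therefore has $n^{\omega+o(1)}$ wires. Since $\kappa=O(\log n+\log m)$, updates can be done in clean space in time $\poly(\kappa)$. Theorem~\ref{thm:run} and Lemmas~\ref{lem:registers} and~\ref{lem:xor} now compute the integer product within the stated bounds.

For the product modulo $m$, compute $\mu=\lceil 2^{2\kappa}/m\rceil$ in clean space. For $0\le z<q$ we have $0\le z\mu/2^{2\kappa}-z/m<1/m$, so
\[
z\bmod m=z-m\lfloor z\mu/2^{2\kappa}\rfloor.
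\]
Given $m$ and $\mu$, this map is in $\NC^1$, and we use it as $\varphi$ in Lemma~\ref{lem:xor}.
\end{proof}

\section{Time-Space Tradeoff Lower Bounds}\label{sec:lower}

For completeness we derive the separation, by the argument of~\cite[Section~5.1]{MSW}. A \emph{two-pass} algorithm has an output tape, initially zero, which it cannot read. It sweeps this tape twice from left to right, XORing bits into it.

We use the following lower bounds for ordinary algorithms with one output pass, time $T$, and space $S\ge\log n$. Sorting $n$ integers from $\{1,\dots,n\}$ requires $ST=\Omega(n^2)$~\cite{Bea}. Over finite fields, the DFT requires $ST=\Omega(n^2)$ and matrix multiplication requires $ST=\Omega(n^3)$~\cite{Yes,Abr}. These bounds hold even if $T$ counts only input queries.

\begin{corollary}
The bounds of Theorem~\ref{thm:main} are achieved by two-pass catalytic algorithms that restore the entire dirty tape. Two-pass algorithms without a dirty tape are subject to the lower bounds above.
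\end{corollary}

\begin{proof}
For the first statement, write out the designated block, run the algorithm, and XOR the block onto the output in the second pass. A second run restores the block.

For the second, simulate the algorithm silently until its second pass begins, and save that configuration. Then simulate the two passes side by side, one output cell at a time, emitting the XOR of their contributions. This is a one-pass algorithm with space $O(S)$ and $O(T)$ queries.
\end{proof}

\begin{thebibliography}{BCK+14}
\small

\bibitem[Abr91]{Abr} K. Abrahamson. Time-space tradeoffs for algebraic problems on general sequential machines. \emph{J. Comput. Syst. Sci.} 43(2):269--289, 1991.

\bibitem[AKS83]{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. An $O(n\log n)$ sorting network. \emph{STOC}, 1983.

\bibitem[Bat68]{Bat} K. E. Batcher. Sorting networks and their applications. \emph{AFIPS Spring Joint Computer Conference}, 1968.

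\bibitem[Bea91]{Bea} P. Beame. A general sequential time-space tradeoff for finding unique elements. \emph{SIAM J. Comput.} 20(2):270--277, 1991.

\bibitem[BCC+26]{BCCPV} R. Becker, S. Chakraborty, D. Chanda, A. Pavan, and N. V. Vinodchandran. Computing over data streams using catalytic space. arXiv:2607.08559, 2026.

\bibitem[BC92]{BOC} M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21(1):54--58, 1992.

\bibitem[BC82]{BC82} A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.} 11(2):287--297, 1982.

\bibitem[BCK+14]{BCKLS} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff, and F. Speelman. Computing with a full memory: catalytic space. \emph{STOC}, 2014.

\bibitem[BCS97]{BCS} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

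\bibitem[CDK+26]{CDKMR} P. Chmel, A. Dudeja, M. Kouck\'y, I. Mertz, and N. Rajgopal. Frontier space-time algorithms using only full memory. \emph{CCC}, 2026. arXiv:2602.21089.

\bibitem[Coo21]{Coo} J. Cook. How to borrow memory. Blog post, 2021. \url{https://www.falsifian.org/blog/2021/06/04/catalytic/}.

\bibitem[CP26]{CP} J. Cook and E. Pyne. Efficient catalytic graph algorithms. \emph{ITCS}, 2026.

\bibitem[CT65]{CT} J. W. Cooley and J. W. Tukey. An algorithm for the machine calculation of complex Fourier series. \emph{Math. Comp.} 19:297--301, 1965.

\bibitem[DKP24]{DKP} N. Dobrokhotova-Maikova, A. Kozachinskiy, and V. Podolskii. Towards simpler sorting networks and monotone circuits for majority. \emph{APPROX/RANDOM}, 2024.

\bibitem[DG24]{DG} J.-G. Dumas and B. Grenet. In-place accumulation of fast multiplication formulae. \emph{ISSAC}, 2024.

\bibitem[Lei85]{Lei} T. Leighton. Tight bounds on the complexity of parallel sorting. \emph{IEEE Trans. Comput.} 34(4):344--354, 1985.

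\bibitem[MSW26]{MSW} A. Morrison Orozco, N. Sheffield, and R. Williams. Computing faster with a full memory: Catalytic algorithms break time-space lower bounds. arXiv:2610.24377, 2026.

\bibitem[PP89]{PP} B. Parker and I. Parberry. Constructing sorting networks from $k$-sorters. \emph{Inf. Process. Lett.} 33(3):157--162, 1989.

\bibitem[Suo14]{Suo} J. Suomela. Median filtering is equivalent to sorting. arXiv:1406.1717, 2014.

\bibitem[Weg87]{Weg} I. Wegener. \emph{The Complexity of Boolean Functions}. Wiley-Teubner, 1987.

\bibitem[Yes84]{Yes} Y. Yesha. Time-space tradeoffs for matrix multiplication and the discrete Fourier transform on any general sequential random-access computer. \emph{J. Comput. Syst. Sci.} 29(2):183--197, 1984.

\end{thebibliography}

\appendix
\section{Ring Registers and XOR Output}

The first lemma plays the role of the result of Chmel et al.~\cite{CDKMR} that is quoted in~\cite{MSW}. Altering the tape reversibly to make registers valid is a standard idea~\cite{BCKLS,CP}; we include a direct proof.

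\begin{lemma}\label{lem:registers}
A dirty tape of $\tO(N\kappa)$ bits can simulate $N$ registers over $\K$, using $O(\log N)$ validity tests per access. Setup and cleanup take time $\tO(N\kappa)$ and clean space $O(\log(N\kappa))$. If the registers are restored, so is the tape.
\end{lemma}

\begin{proof}
Give each register $\lambda=\lfloor\log N\rfloor+1$ words of $\kappa$ bits, and call their $\lambda$ leading bits its \emph{signature}. Build a string $z\in\{0,1\}^\lambda$ bit by bit, always choosing the extension that is a prefix of no more signatures than the other. Since $N<2^\lambda$, no signature equals $z$. Keep $z$ in clean space, and XOR its complement into every signature.

Now no signature is all ones, so every register has a word with leading bit $0$. Such a word is valid because $|\K|>2^{\kappa-1}$. Use the first valid word as the register; updates keep it the first valid word. At the end, repeat the XOR.
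\end{proof}

The second lemma follows the idea of~\cite[Appendix~A]{MSW}. Because Theorem~\ref{thm:circuit} needs only scans, no conversion between moduli is required.

\begin{lemma}\label{lem:xor}
Suppose a program $P$ adds a vector $v\in\K^N$ to $N$ registers and restores all others, and $P^{-1}$ subtracts it. Let $\varphi$ map $\K$ to bit strings of a fixed length, with $(a,a')\mapsto\varphi(a'-a)$ in $\NC^1$, possibly given constants held in clean space. Then $(\varphi(v_1),\dots,\varphi(v_N))$ can be computed using $\poly(\kappa)$ calls to $P$ and $P^{-1}$, further time and dirty space $\tO(N)\cdot\poly(\kappa)$, and further clean space $O(\log(N\kappa))$.
\end{lemma}

\begin{proof}
Let $a$ be the contents of the $N$ registers. On a separate part of the tape, apply Theorem~\ref{thm:circuit} to $N$ parallel copies of the circuit, with input $(a,a+v)$ and the constants. To scan this input, read the constants and the registers, run $P$, read the registers again, and run $P^{-1}$. A scan leaves the memory of $P$ as it found it, so all scans present the same input. The depth is $O(\log\kappa)$, so there are $\poly(\kappa)$ scans. Each lookup in the circuit's description takes time $\poly(\kappa,\log N)$, which the bound absorbs.
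\end{proof}

For $\K=\Z/q\Z$ and $\varphi$ the identity, the hypothesis holds: subtract as integers, and add $q$ if the result is negative.

\end{document}
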